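# Well-Founded Semantics and Abduction in Truly Sublinear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabled evaluation answers queries under the well-founded semantics by recording the status of every relevant subgoal. The alternating fixpoint likewise keeps at least one bit per atom. In this paper we show that this much memory is not necessary. The well-founded model of a ground extended program of size $N$ with $n$ objective literals can be computed deterministically in space $O(n^{6/7}\log N)$. All minimal abductive solutions of size at most $n^{6/7}$ can be listed within the same bound. Our method has two parts. The first arranges the evaluation into few steps, each of which either searches for small self-supporting sets or uses an inner fixed point to find a large one. The second recomputes the results of these steps on demand, extending the tree evaluation procedure of Cook and Mertz. For any fixed number $d$ of alternating fixed points, and hence for parity games with $d$ priorities, the method needs space $O(n^{1-1/(2^{d+1}-1)}\log N)$. As a consequence, on ordered databases the well-founded semantics is strictly less expressive than partial fixed points at every fixed arity. The algorithms take exponential time.

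## 1 Introduction

The well-founded semantics (Van Gelder et al. 1991) is the basis of tabled logic programming with negation. SLG resolution (Chen and Warren 1996) evaluates it by maintaining a table of subgoals and answers. The ABDUAL method of Alferes, Pereira and Swift (2004) extends tabling to explicit negation and abduction. Its complexity bound is the size of a dual program multiplied by the number of possible abductive contexts, and its tables may grow accordingly. Even without abduction, the standard methods use memory at least linear in the number of atoms.

There is reason to expect this cost to be unavoidable. The problem is P-complete, and each unfounded set may depend on everything derived before it. Williams (2025) showed that multitape Turing machine time $t$ can be simulated in space $O(\sqrt{t\log t})$. However, the best known algorithms for the well-founded model take essentially quadratic time even with random access, so his theorem gives nothing below linear space here.

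We obtain a polynomial saving nevertheless. As in ABDUAL, we treat true and false conclusions uniformly, so that the well-founded model becomes a least fixed point around a greatest fixed point. We evaluate this system in phases, each of which is guaranteed to settle many variables. The results of a phase are never stored outright. Recent results are added temporarily into a shared array, and older ones are recomputed one entry at a time.

The contributions of this paper are:

- We compute the well-founded model, with explicit negation, in space $O(n^{6/7}\log N)$. To our knowledge no bound of the form $n^{1-\varepsilon}\,\mathrm{polylog}\,N$ was known, even for normal programs of size $O(n\log n)$.
- We prove a truly sublinear space bound for every fixed depth of nested fixed points. This covers Büchi games and parity games with a fixed number of priorities.
- We list the minimal abductive solutions of size at most $c$ with only $O(c\log N)$ additional bits.
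- We prove an unconditional lower bound on the arity of non-ground programs.

## 2 Preliminaries

### 2.1 Terminology and assumptions

An *objective literal* is an atom $A$ or its explicit negation $-A$, and $conj_E$ exchanges the two. A *literal* is an objective literal $O$ or its default negation $not(O)$, and $conj_D$ exchanges these. A *program* is a finite set of rules $O \leftarrow L_1,\dots,L_m$. Programs are ground except in Theorem 4.2. We take the set of objective literals of a program to be closed under $conj_E$. The constants **t**, **f** and **u** are treated as a fact, an atom without rules, and an atom defined by $\mathbf u\leftarrow not(\mathbf u)$.

Space is the number of work bits of a deterministic Turing machine with a read-only input of length $N$ and a write-only output. We use freely the fact that the output of a logarithmic-space translation need not be stored, since its bits can be recomputed.

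### 2.2 The Well-Founded Semantics for Extended Programs

We follow Alferes et al. (2004), whose definition permits paraconsistent models. An *interpretation* is any set of literals.

**Definition 2.1 (Well-founded Model).** For a program $P$, an interpretation $\mathcal I$ and a set $S$ of objective literals:

- $T_{\mathcal I}(S)$ is the set of heads of rules whose body literals all lie in $\mathcal I\cup S$.
- $F_{\mathcal I}(S)$ is the set of $O$ such that $conj_E(O)\in\mathcal I$, or every rule for $O$ has a body literal $L$ with $conj_D(L)\in\mathcal I$ or $L\in S$.

$WFS(P)$ is the least fixed point of
$$\omega(\mathcal I)=\mathrm{lfp}\,T_{\mathcal I}\ \cup\ \{not(O): O\in \mathrm{gfp}\,F_{\mathcal I}\}.$$

### 2.3 Abductive Frameworks

**Definition 2.2 (Abductive Solution).** An *abductive framework* $\langle P,\mathcal A,IC\rangle$ consists of a program $P$, a set $\mathcal A$ of objective literals that is closed under $conj_E$ and contains no head of $P$, and a set $IC$ of rules with head $\bot$. Let $\mathcal B\subseteq\mathcal A$ contain no explicitly conjugate pair. Let $P_{\mathcal B}$ consist of $A\leftarrow\mathbf t$ for $A\in\mathcal B$ and $A\leftarrow\mathbf u$ for $A\in\mathcal A\setminus\mathcal B$. Then $\mathcal B$ is a *solution* for a literal $Q$ if both $Q$ and $not(\bot)$ belong to $WFS(P\cup P_{\mathcal B}\cup IC)$. It is *minimal* if no proper subset is a solution.

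### 2.4 Fixed Point Systems

**Definition 2.3 (System and Context).** A *system of depth $d$* has Boolean variables $1,\dots,n$. Each variable $v$ has a *level* $\pi(v)\in\{1,\dots,d\}$ and a formula $f_v$. The formulas are built from variables and constants by unbounded $\wedge$ and $\vee$, and their depth is bounded by a fixed constant. Each level $e$ has a *sign* $\sigma_e\in\{0,1\}$, and consecutive signs differ.

A *context of level $e$* is a partial assignment $\rho$ that assigns at least all variables of level above $e$. The unassigned variables are *free*. For a set $W$ of free variables, $\rho[W\mapsto\sigma]$ extends $\rho$ by giving the value $\sigma$ to all of $W$.

**Definition 2.4 (Solution of a System).** For a context $\rho$ of level $0$, let $Sol(\rho)=\rho$. For a context of level $e\ge1$, let $E$ be its set of free variables of level $e$. For $x:E\to\{0,1\}$ and $v\in E$, let $\Phi(x)(v)$ be the value of $f_v$ under $Sol(\rho\cup x)$. Then $Sol(\rho)=Sol(\rho\cup x^*)$, where $x^*$ is the least fixed point of $\Phi$ if $\sigma_e=1$ and the greatest if $\sigma_e=0$.

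We write $Val_\sigma(\rho)$ for the set of free variables with value $\sigma$ in $Sol(\rho)$. The *solution* of the system is $Sol(\emptyset)$.

By induction on $e$, $Sol(\rho)$ is monotone in the values assigned by $\rho$. Thus $\Phi$ is monotone and $x^*$ exists.

## 3 Query Evaluation without Tables

We first describe the method through two examples. The formal definitions follow in Sections 3.1 and 3.2.

**Example 3.1.** Consider the rules
$$p_i\leftarrow q_i,\qquad q_i\leftarrow p_i,\qquad s_i\leftarrow not(p_i),\qquad p_{i+1}\leftarrow not(s_i)$$
for a long range of indices $i\geq 1$. The set $\{p_1,q_1\}$ is unfounded, so $s_1$ is true. This makes $\{p_2,q_2\}$ unfounded, and so on. Iterating $\omega$ computes an inner fixed point for every link of this chain.

However, the first $j$ links have a justification of size $O(j)$. An exhaustive search over justifications of size $k$ therefore settles $\Omega(k)$ links at once. Such a search cannot see an unfounded loop through more than $k$ atoms, but in that case a single inner fixed point settles more than $k$ atoms. Alternating the two operations finishes in $O(n/k)$ phases.

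**Example 3.2.** Let $n=b^7$ and $k=b^5$, and allow $O(b^6)$ words of memory. There are $O(b^2)$ phases, and we wish to recompute their results recursively instead of storing them. A search holds a candidate justification of $b^5$ words while it asks about earlier phases. If every pending search did so, the recursion would occupy $b^7$ words.

To avoid this, a search first adds the results of the last $b$ phases into an array of $O(b^6)$ words. The array is shared by all pending calls, and each call restores it. Only then does the search enumerate candidates. Any call made while a candidate is held now jumps back more than $b$ phases, so at most $O(b)$ candidates are held at once. The inner fixed points are treated in the same way, with phases of size $b^3$.

### 3.1 Dual Systems and Dominions

**Definition 3.1 (Dual System).** The *dual system* of a program has a variable $x_L$ of level 2 for each literal $L$, and a variable $z_O$ of level 1 for each objective literal $O$. The signs are $\sigma_2=1$ and $\sigma_1=0$. The formulas are
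$$x_O:\ \bigvee_{O\leftarrow Body}\ \bigwedge_{L\in Body}x_L,\qquad\qquad x_{not(O)}:\ z_O,$$
$$z_O:\ x_{conj_E(O)}\ \vee \bigwedge_{O\leftarrow Body}\ \bigvee_{L\in Body}\big(x_{conj_D(L)}\vee z_L\big),$$
where $z_L$ is omitted when $L$ is a default negation.

The formulas for $z_O$ play the role of the dual rules and coherence axioms of ABDUAL. The next definition includes both ordinary derivations and co-unfounded sets. For a set $K$ of free variables of $\rho$, let $\rho\langle K\rangle_\sigma$ be the total extension of $\rho$ that gives $\sigma$ to $K$ and $1-\sigma$ to all other free variables.

**Definition 3.2 (Dominion).** A *$\sigma$-dominion over $\rho$* is a set $M$ of free variables that carries a directed graph such that:

1. For each $v\in M$, the formula $f_v$ has value $\sigma$ under $\rho\langle K\rangle_\sigma$, where $K$ is the set of successors of $v$.
2. On every cycle, the highest level has sign $1-\sigma$.

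### 3.2 Evaluations and Selection Schemes

Fix positive integers $k_e$ and $h_e$ with $k_eh_e\ge n$ for each level $e$. The *first $k$* elements of a set are its $k$ least elements, or all of them if there are fewer.

**Definition 3.3 (Evaluation).** $Eval_0(\rho)$ returns $\emptyset$. For $e\ge1$ and a context $\rho$ of level $e$, the procedure $Eval_e(\rho)$ sets $\sigma=\sigma_e$ and $W=\emptyset$. It performs $h_e$ *phases* and returns $W$. Each phase has two steps.

1. SEARCH: Let $X$ be the first $k_e$ variables that belong to some $\sigma$-dominion of size at most $k_e$ over $\rho[W\mapsto\sigma]$. Add $X$ to $W$.
2. COMPLETION: Let $\rho^*$ extend $\rho[W\mapsto\sigma]$ by giving $1-\sigma$ to the remaining free variables of level $e$. Call $Eval_{e-1}(\rho^*)$. Let $Z$ be the first $k_e$ free variables of $\rho^*$ that this call does not return. Add $Z$ to $W$.

The following definition isolates the features of an evaluation that allow us not to store it.

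**Definition 3.4 (Selection Scheme).** A *selection scheme* is a sequence of steps $1,\dots,T$ that define sets $Y_i\subseteq\{1,\dots,n\}$. Step $i$ has:

- a *capacity* $\ell_i\le n$ and a *witness length* $g_i$;
- disjoint sets $near(i)$ and $far(i)$ of earlier steps;
- for each $u\le n$ and $w\in\{0,1\}^{g_i}$, a *test* $\varphi_{i,u,w}$. This is a Boolean formula in the propositions "$v\in Y_j$" for $j\in near(i)\cup far(i)$.

The set $Y_i$ consists of the first $\ell_i$ elements $u$ for which some $\varphi_{i,u,w}$ is true.

The *width* of the scheme is $\max_i\big(\ell_i+\sum_{j\in near(i)}\ell_j\big)$. A *chain* is a sequence $i_1,\dots,i_m$ with $i_{s+1}\in near(i_s)\cup far(i_s)$ for all $s<m$. Its *load* is $g_{i_m}$ plus the sum of $g_{i_s}$ over those $s$ with $i_{s+1}\in far(i_s)$.

A family of schemes, one for each input, is *uniform* if the tests have bounded depth, if $n$, $T$, the $g_i$ and the sizes of the tests are $N^{O(1)}$, and if all these data can be generated in space $O(\log N)$ from the input, $i$, $u$ and a read-only copy of $w$.

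### 3.3 Soundness and Completeness

**Theorem 3.1.** *A literal $L$ belongs to $WFS(P)$ iff $x_L=1$ in the solution of the dual system of $P$.*

**Theorem 3.2.** *For $e\ge1$ and every context $\rho$ of level $e$, $Eval_e(\rho)$ returns $Val_{\sigma_e}(\rho)$.*

Both theorems are proved in Appendix A.1.

### 3.4 Space Complexity

The essential point of the next theorem is that a witness is charged only for far dependencies.

**Theorem 3.3.** *Suppose a uniform selection scheme has $T$ steps and width at most $B$, and every chain has load at most $\Lambda$. Then "$v\in Y_i$" can be decided in space $O((B+T)\log N+\Lambda)$.*

Applying this to an evaluation with suitable phase sizes gives the general result.

**Theorem 3.4.** *For every fixed $d$, the solution of a system of depth $d$ with $n$ variables and size $N$ can be computed in space*
$$O\big(n^{\,1-1/(2^{d+1}-1)}\log N\big).$$

Theorems 3.3 and 3.4 are proved in Appendix A.2. Depth 1 is the base of the construction. Our concern is with depth 2 and above, where no linear-time algorithm is known.

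**Theorem 3.5.** *The well-founded model of a ground extended program of size $N$ with $n$ objective literals can be computed in space $O(n^{6/7}\log N)$.*

*Proof.* The dual system has depth 2 and $3n$ variables, and can be generated in logarithmic space. Apply Theorems 3.1 and 3.4. ∎

## 4 Abduction, Non-Ground Programs and Games

The complexity bound of ABDUAL contains a factor $\sum_{i\le c}\binom{|\mathcal A|}{i}$, where $c$ bounds the size of abductive contexts. For space, the dependence on $c$ can be made additive and linear.

**Theorem 4.1.** *Given a framework of size $N$ with $n$ objective literals, a query $Q$ and a number $c$, all minimal solutions for $Q$ of size at most $c$ can be listed in space*
$$O\big(n^{6/7}\log N+\min\{|\mathcal A|,\ c\log N\}\big).$$

*Proof.* Enumerate the consistent sets $\mathcal B\subseteq\mathcal A$ of size at most $c$, stored as bit vectors or as lists. The program $P\cup P_{\mathcal B}\cup IC$ can be generated from the input and $\mathcal B$ in logarithmic space. Theorem 3.5 therefore decides whether $\mathcal B$ is a solution. To check minimality, test its proper subsets in the same way. ∎

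For non-ground programs, the upper bound yields a lower bound on expressive power. The *arity* of a function-free program is the largest arity of an intensional predicate. We place no bound on the number of variables in a rule, and we allow any built-in predicates decidable in logarithmic space. A binary string of length $D$ is viewed as a database with domain $\{1,\dots,D\}$.

**Theorem 4.2.**

1. *A query to a fixed function-free program of arity $a$, under the well-founded semantics, can be answered on databases with $D$ constants in space $O(D^{6a/7}\log D)$.*
2. *For every integer $s\ge1$, some set of strings decidable in space $O(D^s)$ is defined by no such program of arity $a<7s/6$.*

*Proof.* Ground the program in logarithmic space, evaluating extensional and built-in literals along the way. The result has size $D^{O(1)}$ and $O(D^a)$ objective literals, so Theorem 3.5 gives (1). By the space hierarchy theorem, some set is decidable in space $O(D^s)$ but not in space $O(D^s/\log D)$. If $a<7s/6$, the bound in (1) is $O(D^s/\log D)$, which gives (2). ∎

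On ordered databases, a simultaneous partial fixed point over $s$-ary relations can hold and update a work tape of length $O(D^s)$. Theorem 4.2 thus shows that well-founded programs of arity $s$ are strictly weaker than partial fixed points of arity $s$, for every $s\ge 1$. Without a bound on arity, separating the two is equivalent to separating P from PSPACE (Abiteboul and Vianu 1995).

**Theorem 4.3.** *For fixed $d$, a parity game with $n$ vertices and priorities in $\{1,\dots,d\}$ can be solved in space $O(n^{1-1/(2^{d+1}-1)}\log n)$. Büchi games can be solved in space $O(n^{6/7}\log n)$.*

*Proof.* Use one variable for each vertex, with its priority as level. Its formula is the disjunction of its successors if player Even owns the vertex, and their conjunction otherwise. Give odd levels sign 1. By Emerson and Jutla (1991), the solution of this system is the set of vertices from which Even can force the highest priority seen infinitely often to be even. Apply Theorem 3.4. Büchi games are the case $d=2$. ∎

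## 5 Discussion

### 5.1 Limits of the Method

The only time bound we claim is the generic one, exponential in the space bound. The results concern how much memory the semantics requires, and do not give a practical replacement for tabling. They also leave open whether the well-founded model can be computed in truly subquadratic time (Berman et al. 1995; Lonc and Truszczyński 2001).

We do not know whether $6/7$ is optimal. Lowering the exponent to every positive constant would be a major step. Since the problem is P-complete, this would put P inside linear space, and so separate P from PSPACE.

### 5.2 Comparisons with Other Methods

The alternating fixpoint (Van Gelder 1993) can be run in polynomial time with $O(n+\log N)$ bits. Space-efficient algorithms for parity games, such as that of Jurdziński and Lazić (2017), aim at linear or quasi-linear space.

General simulations do not give our bounds. Those of Hopcroft et al. (1977) and Paul and Reischuk (1981) save a logarithmic factor over time. The recent simulation of nondeterministic time by Ben Daniel (2026) saves a factor $\sqrt{\log t}$. The square-root simulation of Williams (2025) would need a truly subquadratic multitape algorithm as its starting point.

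The shared arrays and the interpolation identity in the proof of Theorem 3.3 are due to Cook and Mertz (2024). Applying their procedure to blocks of a long computation is the idea of Williams (2025). In that application each block depends on a bounded number of others and is computed deterministically. Our steps depend on the whole past and search exponentially many witnesses. The separation into near and far steps handles the first difference. Counting witnesses modulo a prime, a standard fingerprinting device, handles the second.

Removing small dominions before making a recursive call is due to Jurdziński, Paterson and Zwick (2008), and was developed by Schewe (2007). They use it to reduce time. We use it to shorten chains of dependent steps, with phase sizes chosen to balance the witnesses held at different levels. Lemma A.1 is a form of positional determinacy (Emerson and Jutla 1991), and our encoding of dominions is a variant of progress measures (Jurdziński 2000).

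Grohe (1996) proved that the arity hierarchies of fixed point logics are strict on finite graphs without a built-in order. Theorem 4.2 instead compares two formalisms at the same arity, and holds in the presence of order and arithmetic.

## Appendix: Proofs of Theorems

### A.1 Proof of Theorems in Section 3.3

**Proof of Theorem 3.1.** Identify an assignment to level 2 with an interpretation $\mathcal I$. The formulas of level 1 then define the operator $F_{\mathcal I}$. Hence the operator of level 2 is
$$\Phi(\mathcal I)=\{O:\text{some rule for }O\text{ has its body in }\mathcal I\}\cup\{not(O):O\in\mathrm{gfp}\,F_{\mathcal I}\}.$$
Clearly $\Phi(\mathcal I)\subseteq\omega(\mathcal I)$. Conversely, suppose $\Phi(\mathcal I)\subseteq\mathcal I$. Then $T_{\mathcal I}$ maps the set of objective literals of $\mathcal I$ into itself. So $\mathrm{lfp}\,T_{\mathcal I}\subseteq\mathcal I$, and $\omega(\mathcal I)\subseteq\mathcal I$. The two monotone operators have the same prefixed points, and therefore the same least fixed point. ∎

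Two lemmas on dominions are needed for Theorem 3.2.

**Lemma A.1.** *$Val_\sigma(\rho)$ is a $\sigma$-dominion over $\rho$, and it contains every $\sigma$-dominion over $\rho$.*

*Proof.* We prove the first claim by induction on the level $e$ of $\rho$. It is trivial for $e=0$. Let $V=Val_\sigma(\rho)$, and let $E$, $\Phi$ and $x^*$ be as in Definition 2.4.

Suppose $\sigma\ne\sigma_e$. Take the graph on $Val_\sigma(\rho\cup x^*)=V\setminus E$ given by induction. Add all edges from $V\setminus E$ to $V\cap E$, and all edges from $V\cap E$ to $V$. Condition 1 holds on $V\setminus E$ by induction, and on $V\cap E$ because $\Phi(x^*)=x^*$. A cycle that meets $E$ has highest level $e$, whose sign is $1-\sigma$. Every other cycle lies in the inductive graph.

Suppose $\sigma=\sigma_e$. Let $x_0$ be constantly $1-\sigma$ and let $x_{i+1}=\Phi(x_i)$, so that the $x_i$ converge monotonically to $x^*$. Let $V_i$ be the set of free variables of $\rho$ with value $\sigma$ in $Sol(\rho\cup x_i)$. These sets increase to $V$. The *stage* of $v\in V$ is the least $i$ with $v\in V_i$.

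- A variable in $E$ of stage $i$ has $i\geq1$. Give it the successors $V_{i-1}$.
- Give any other variable of stage $i$ its successors in the inductive graph on $Val_\sigma(\rho\cup x_i)$, together with $V_i\cap E$.

Condition 1 holds in the first case because $x_i=\Phi(x_{i-1})$, and in the second by induction. Stages never increase along edges, and they decrease along edges that start in $E$. A cycle therefore has a constant stage $i$ and avoids $E$. So it lies in the inductive graph for $\rho\cup x_i$, and condition 2 holds.

For the second claim, note that $Val_{1-\sigma}(\rho)$ is a $(1-\sigma)$-dominion. It thus suffices to show that a 1-dominion and a 0-dominion over $\rho$ are disjoint. Suppose $v$ lies in both, with successor sets $K_1$ and $K_0$. If these sets were disjoint, then $\rho\langle K_1\rangle_1\le\rho\langle K_0\rangle_0$ pointwise. But $f_v$ is monotone, and is 1 under the first assignment and 0 under the second. So $v$ has a successor common to both graphs. Repeating the argument produces a cycle common to both graphs. Its highest level would have both signs, a contradiction. ∎

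**Lemma A.2.** *Let $W$ be a set of free variables of $\rho$. All dominions below are $\sigma$-dominions.*

1. *If $M$ is a dominion over $\rho$, then $M\setminus W$ is a dominion over $\rho[W\mapsto\sigma]$.*
2. *If $W$ is a dominion over $\rho$ and $M$ is one over $\rho[W\mapsto\sigma]$, then $W\cup M$ is a dominion over $\rho$.*
3. *If $W\subseteq Val_\sigma(\rho)$, then every dominion over $\rho[W\mapsto\sigma]$ is contained in $Val_\sigma(\rho)$.*
4. *The dominions over $\rho[W\mapsto1-\sigma]$ are exactly the dominions over $\rho$ that are disjoint from $W$.*

*Proof.* For (1), restrict the graph. The assignments in condition 1 can only change towards $\sigma$. For (2), take both graphs and add all edges from $M$ to $W$, which creates no cycle. For (3), let $V=Val_\sigma(\rho)$ and let $M$ be a dominion over $\rho[W\mapsto\sigma]$. By (1), $M\setminus V$ is a dominion over $\rho[V\mapsto\sigma]$. By (2) and Lemma A.1, $V\cup M$ is a dominion over $\rho$, and so is contained in $V$. For (4), the assignments in condition 1 are the same over both contexts. ∎

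**Proof of Theorem 3.2.** We use induction on $e$. Write $\sigma=\sigma_e$, $k=k_e$ and $V=Val_\sigma(\rho)$. In each phase, $Z$ consists of the first $k$ elements of $Val_\sigma(\rho^*)$. For $e>1$ this follows from the induction hypothesis, since $\sigma_{e-1}=1-\sigma$. For $e=1$ both sets are empty. Below, $W$ denotes the value at the start of the phase, and dominions are $\sigma$-dominions.

*Soundness.* Suppose $W\subseteq V$. Lemma A.2(3) gives $X\subseteq V$. By Lemmas A.1 and A.2(4), $Val_\sigma(\rho^*)$ is a dominion over $\rho[W\cup X\mapsto\sigma]$. Lemma A.2(3) then gives $Z\subseteq V$. Thus $W\subseteq V$ throughout.

*Progress.* We show that each phase adds at least $k$ variables or ends with all of $V$. Assume $|X|<k$, since otherwise we are done. Then $X$ contains every dominion of size at most $k$ over $\rho[W\mapsto\sigma]$. Let $J$ be a largest such dominion, possibly empty. We have $J\subseteq X$ and $|J|<k$. If $W\cup J=V$, we are done.

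Otherwise $V\setminus(W\cup J)$ is a nonempty dominion over $\rho[W\cup J\mapsto\sigma]$, by Lemmas A.1 and A.2(1). Let $M$ be a strongly connected component of its graph with no outgoing edges. Then $M$ is also a dominion over this context. By Lemma A.2(2), $J\cup M$ is a dominion over $\rho[W\mapsto\sigma]$. The choice of $J$ forces $|J|+|M|>k$.

It follows that $|M|\ge2$, so every variable of $M$ lies on a cycle. No free variable has level above $e$, and level $e$ has sign $\sigma$. By condition 2, $M$ therefore has no variable of level $e$. Parts (1) and (4) of Lemma A.2 show that $M\setminus X$ is a dominion over $\rho^*$. Hence $M\setminus X\subseteq Val_\sigma(\rho^*)$. Finally,
$$|X|+|M\setminus X|\ \ge\ |J\cup M|\ >\ k,$$
so $|X|+|Z|\ge k$.

Since $h_ek\ge n$, the procedure returns $V$. ∎

### A.2 Proof of Theorems in Section 3.4

**Proof of Theorem 3.3.** Let $g\ge1$ bound all witness lengths, and let $\Delta\ge1$ bound the number of leaves of every test. Both can be taken to be explicit polynomials in $N$.

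*Counting modulo a prime.* For a prime $p$, define the *$p$-run* of the scheme by one change: step $i$ accepts $u$ when the number of $w$ with $\varphi_{i,u,w}$ true is nonzero modulo $p$. Tests are evaluated on the earlier sets of the $p$-run.

In the true run there are at most $nT$ nonzero counts. Each is at most $2^g$, and so has at most $g$ prime divisors. If $p$ divides none of these counts, then by induction on $i$ the $p$-run equals the true run. We may therefore take the majority answer over the first $2nTg+1$ primes exceeding $n(n+1)\Delta$. By Chebyshev's estimate these primes have $O(\log N)$ bits.

Fix such a prime. From now on $Y_i$ refers to the $p$-run.

*Polynomials of low degree.* Let $\mathbb F$ be the field with $p^2$ elements. It can be constructed from a quadratic non-residue, and its arithmetic takes space $O(\log N)$. Encode $Y_i$ by the vector $y_i\in\mathbb F^{\ell_i}$ that lists its elements in increasing order, followed by zeros. For $0\le a\le n$, let $\delta_a$ be the polynomial of degree $n$ that is 1 at $a$ and 0 at the other points of $\{0,\dots,n\}$.

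Fix a step $i$. For each $j\in near(i)$, introduce indeterminates $\xi_{j,1},\dots,\xi_{j,\ell_j}$. Convert each test to a polynomial $\tilde\varphi_{i,u,w}$ as follows:

- For near $j$, replace "$v\in Y_j$" by $\sum_s\delta_v(\xi_{j,s})$.
- For far $j$, replace "$v\in Y_j$" by its truth value, a constant.
- Replace $\neg\alpha$ by $1-\alpha$ and conjunctions by products. Treat disjunctions by De Morgan's law.

This polynomial has degree at most $n\Delta$. For $1\le s\le\ell_i$, put
$$A_u=\Big(\sum_{w}\tilde\varphi_{i,u,w}\Big)^{p-1},\qquad Q_{i,s}=\sum_{u=1}^n u\,A_u\,\delta_{s-1}\Big(\sum_{v<u}A_v\Big).$$

Let $y$ be the concatenation of the vectors $y_j$ for $j\in near(i)$. At $\xi=y$, Fermat's theorem shows that $A_u$ is 1 if $u$ is accepted and 0 otherwise. Hence $Q_{i,s}(y)$ is the $s$-th entry of $y_i$. Moreover,
$$\deg Q_{i,s}\le(n+1)(p-1)n\Delta<p^2-1.$$

The sum $\sum_{t\in\mathbb F^*}t^a$ is $-1$ for $a=0$, and is $0$ for $0<a<p^2-1$. Expanding in powers of $t$, we obtain for every vector $\tau$
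$$\sum_{t\in\mathbb F^*}Q_{i,s}(y+t\tau)=-Q_{i,s}(y).\tag{1}$$

*The recursive procedure.* We use two global arrays of $B$ field elements each. The procedure $Add(i,C,\theta)$ takes a segment $C$ of $\ell_i$ cells in one array, and a sign $\theta=\pm1$. Its specification is that, whatever the arrays contain, it adds $\theta y_i$ to $C$ and leaves every other cell as it was.

Let $R$ be an initial segment of the array that does not contain $C$, divided into parts $R_j$ of length $\ell_j$ for $j\in near(i)$. For each $t\in\mathbb F^*$, the procedure does the following.

1. Multiply $R$ by $t$.
2. For each near $j$, call $Add(j,R_j,+1)$.
3. For each $s\le\ell_i$, evaluate $Q_{i,s}$ at $R$, and subtract $\theta$ times the result from cell $s$ of $C$.
4. For each near $j$, call $Add(j,R_j,-1)$.
5. Divide $R$ by $t$.

Line 3 needs the truth of "$v\in Y_j$" for far $j$. It obtains this by reading the entries of $y_j$ one at a time. To read entry $s'$, let $C'$ be the first $\ell_j$ cells of the first array, and remember cell $s'$. Call $Add(j,C',+1)$, record the change in that cell, and call $Add(j,C',-1)$.

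We verify the specification by induction on $i$. Reading a far entry leaves both arrays unchanged. If $R$ initially holds $\tau$, then it holds $y+t\tau$ during line 3, and it holds $\tau$ again after line 5. By (1), the total change in cell $s$ of $C$ is $\theta Q_{i,s}(y)$, as required.

*Space.* The arrays occupy $O(B\log N)$ bits. The expression for $Q_{i,s}$ is a bounded nesting of sums, products and powers, because the tests have bounded depth. It can be evaluated with a constant number of $O(\log N)$-bit counters and accumulators, together with one $g_i$-bit counter for $w$. Symbols of the tests are regenerated when needed.

The counter for $w$ exists only during line 3, and line 3 makes only far calls. A pending activation therefore holds $O(\log N)$ bits across a near call, and $O(\log N)+g_i$ bits across a far call. The activations on the stack form a chain of length at most $T$. So the stack occupies $O(T\log N+\Lambda)$ bits.

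Finally, "$v\in Y_i$" is decided by reading the entries of $y_i$ as above, starting from arrays of zeros. ∎

**Proof of Theorem 3.4.** Assume $n\ge2$. Put $q=2^{d+1}-1$, $b=\lceil n^{1/q}\rceil$ and $S=b^{q-1}$. For fixed $d$ we have $S=O(n^{1-1/q})$. Choose
$$h_e=b^{\,2^{d+1-e}},\qquad k_e=b^q/h_e,\qquad m_e=h_e/b.$$
These are integers, and they satisfy
$$h_ek_e\ge n,\qquad m_ek_e=S,\qquad \prod_{e=1}^dh_e=S,\qquad\prod_{f>e}h_f=h_e/b^2.\tag{2}$$

We present the run of $Eval_d(\emptyset)$ as a uniform selection scheme. Its steps are the SEARCH and COMPLETION steps of all calls, in the order in which their outputs $X$ and $Z$ are produced. A step of level $e$ has capacity $\min\{k_e,n\}$. The shape of the run depends only on $n$ and $d$. A step is identified by its type and the phase numbers of the active calls.

*Describing contexts.* During a call of level $e$, there is one active call of each level $f\ge e$. Its current set $W_f$ is the union of the outputs of its own earlier steps, and these sets are pairwise disjoint. In the current context $\rho[W_e\mapsto\sigma_e]$:

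- a variable in $W_f$ has value $\sigma_f$;
- any other variable $v$ with $\pi(v)>e$ has value $1-\sigma_{\pi(v)}$;
- all remaining variables are free.

The context $\rho^*$ has the same description with $\pi(v)\ge e$ in the second case. Thus "$v$ is free" and "$v$ is assigned 1" are bounded-depth formulas of polynomial size in the outputs of earlier steps of the active calls.

*Completion steps.* The test for $u$ says that $u$ is free in $\rho^*$ and lies in no output of a step of the level $e-1$ call just finished. The witness is empty. All steps mentioned in the test are declared far.

*Search steps.* Let $\sigma=\sigma_e$. A witness lists at most $k_e$ distinct variables. For each listed $v$, it also gives numbers $\kappa_1(v),\dots,\kappa_d(v)$ in $\{0,\dots,k_e\}$. Its length is $O(k_e\log n)$.

The witness defines a graph on the listed variables. There is an edge $v\to v'$ iff, for every level $f\ge\max\{\pi(v),\pi(v')\}$ of sign $\sigma$,
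$$\kappa_f(v')\le\kappa_f(v),\quad\text{strictly if }\pi(v)=f.$$
This graph satisfies condition 2 of Definition 3.2. Indeed, if the highest level $f$ of a cycle had sign $\sigma$, then $\kappa_f$ would never increase around the cycle and would decrease at least once.

Conversely, take a $\sigma$-dominion of size at most $k_e$. For $f$ of sign $\sigma$ and $\pi(v)\le f$, let $\kappa_f(v)$ be the largest number of occurrences of level $f$ on a walk from $v$ that stays within levels at most $f$. Set the other numbers to 0. By condition 2, no variable of level $f$ repeats on such a walk, so $\kappa_f(v)\le k_e$. The resulting graph contains the graph of the dominion, and so satisfies condition 1 by monotonicity.

The test for $u$ and $w$ says that $w$ is well formed, that $u$ is listed, that all listed variables are free, and that condition 1 holds for the graph of $w$. It is obtained by substituting the description of the context into the formulas $f_v$. It has bounded depth and polynomial size, and can be generated in logarithmic space from $w$. By the two preceding paragraphs, the step outputs exactly $X$.

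For a SEARCH step in phase $j$ of a call, the near steps are the steps of that same call in phases $j-m_e,\dots,j-1$. The far steps are the remaining earlier steps of that call and the earlier steps of the other active calls.

*Number of steps and width.* By (2), there are $h_e/b^2$ calls of level $e$, and
$$T=2\sum_{e=1}^d\prod_{f\ge e}h_f\le2dS.$$
The width is at most $\max_e(k_e+2m_ek_e)\le3S$.

*Load.* Only SEARCH steps have nonempty witnesses. Fix a chain and a call of level $e$. Suppose the chain leaves the SEARCH step of phase $j$ of this call by a far dependency. It arrives either at a step of this call in a phase before $j-m_e$, or at a step that precedes the whole call. Chains move backwards in the run, so any further step of this call on the chain lies in a phase before $j-m_e$.

The chain therefore leaves SEARCH steps of this call by far dependencies at most $h_e/m_e=b$ times. Summing over all calls, and adding the witness of the last step, bounds the load by
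$$O(S\log n)+\sum_{e=1}^d\frac{h_e}{b^2}\cdot b\cdot O(k_e\log n)=O(S\log n),$$
since $h_ek_e/b=S$.

Theorem 3.3 now decides membership in the output of any step in space $O(S\log N)$. By Theorem 3.2, a variable has value $\sigma_d$ in the solution iff it lies in the output of some step of the outermost call. Testing each variable in turn yields the whole solution in the same space. ∎
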